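# Conformal Invariance and Gauge Fixing: Interacting Fields on the Projective Cone

Claude

*Autonomous unpublished manuscript*

Codirla and Osborn wrote Maxwell's equations on the projective cone in a form which, unlike Dirac's wave equation, keeps gauge invariance. We extend their equations to non-abelian gauge fields with dynamical massless matter, and prove that in the presence of any gauge interaction the gauge freedom cannot be removed using finitely many fields. A local, conformally invariant formulation without gauge freedom, regular about an invariant vacuum, exists if and only if the gauge algebra is abelian and all matter is neutral. The proof allows any finite set of auxiliary fields, non-linear, indecomposable and logarithmic realisations of the conformal algebra, and local compensating gauge transformations. The restriction to finitely many fields is sharp: for every such gauge theory we give gauge fixed equations on a pair of cones on which the conformal group acts linearly.

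## 1 Introduction

The conformal invariance of electrodynamics, found by Cunningham and Bateman [1], was made manifest in 1936 by Dirac [2], who placed the fields on a cone in six dimensions. Dirac's wave equation for the potential is not gauge invariant. On Minkowski space it gives Maxwell's equations together with the condition $\Box\,\partial\cdot A=0$ [3,4]. Codirla and Osborn [5] obtained different equations on the cone which are exactly equivalent to Maxwell's. These keep ordinary gauge invariance, together with further invariances of the potential, field strength and current. They also drew attention to the difficulty of fixing the gauge conformally, but left open whether a better choice of fields could overcome it.

For the free electromagnetic field the problem is solved. Eastwood and Singer [6] extended the condition $\Box\,\partial\cdot A=0$ to curved space, Branson and Gover [7] made it part of a single invariant operator, and it supports a covariant quantisation [4,8]. For interacting fields, schemes with extra fields and unconventional representations were proposed in refs. [9,10,11]. The usual covariant gauges are known to break conformal invariance by BRST exact terms [12], and the symmetry can be restored by a non-local gauge transformation [13]. These results concern particular gauges. To our knowledge it has not been decided whether some finite set of auxiliary fields permits a local conformal gauge with an invariant vacuum.

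We show here that none does, unless all gauge interactions are absent. In the next section we illustrate the difficulty for a charged scalar. In section 3 we extend the equations of ref. [5] to general gauge theories and state the theorem. Section 4 determines the representations which can occur in a linear system without gauge freedom, and section 5 completes the proof by considering second order terms. In section 6 we show that an infinite set of fields always suffices, and section 7 discusses the consequences. Some commutator calculations are collected in an appendix.

## 2 Special Conformal Transformations and Charged Fields

We consider a four dimensional gauge field $A_\mu$ for a compact Lie algebra with structure constants $C^{abc}$. It is minimally coupled to massless scalars $\phi$ and Weyl spinors $\psi,\bar\psi$, which may have Yukawa and quartic interactions. Gauge couplings are absorbed in the generators. The arguments are algebraic, so we use complex coefficients and Euclidean indices.

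For any vector $u_\mu$ we write

$$
\partial_\mu u_\nu=t_{\mu\nu}[u]+\tfrac12 f_{\mu\nu}[u]+\tfrac14\delta_{\mu\nu}s[u],\qquad
j_\mu[u]=\partial_\nu f_{\mu\nu}[u]=\partial_\mu s[u]-\Box u_\mu ,
\tag{2.1}
$$

with $t$ symmetric and traceless and $f$ antisymmetric. The self-dual and anti-self-dual parts of $f$ are $f^\pm$. We omit the argument when it is clear. With $\nabla_\mu=\partial_\mu+A_\mu$, the field equation $\nabla_\nu F_{\mu\nu}=J_\mu$ reads, up to cubic terms,

$$
\begin{aligned}
j_\mu&=J_\mu-\partial_\nu[A_\mu,A_\nu]-[A_\nu,f_{\mu\nu}]\\
&=J_\mu+\big[A_\nu,\;t_{\mu\nu}-\tfrac32 f_{\mu\nu}-\tfrac34\delta_{\mu\nu}s\big].
\end{aligned}
\tag{2.2}
$$

By an operator we mean a local expression in the classical fields and their derivatives at $x=0$. Conformal Killing vectors $v$ act on operators as derivations, and we put $\sigma=\frac14\partial\cdot v$. Translations act as $\partial_\mu$. The dilatation $D$ has $v_\nu=x_\nu$, and the special conformal generator $K_\mu$ has $v_\nu=x_\mu x_\nu-\frac12x^2\delta_{\mu\nu}$. The basic commutation relation is

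$$
K_\mu\partial_\nu O=\partial_\nu K_\mu O+\delta_{\mu\nu}DO+M_{\mu\nu}O,\qquad
M_{\mu\nu}u_\rho=\delta_{\mu\rho}u_\nu-\delta_{\nu\rho}u_\mu ,
\tag{2.3}
$$

where $M_{\mu\nu}$ are the Lorentz generators. Applying it twice gives

$$
K_\mu\Box O=\Box K_\mu O+2\partial_\mu(D-1)O+2\partial_\nu M_{\mu\nu}O .
\tag{2.4}
$$

An operator is primary if $K_\mu O=0$.

With the standard transformation law $A_\mu$ is primary and $DA_\mu=A_\mu$, so that

$$
K_\mu s=-2A_\mu,\qquad K_\mu\Box s=2j_\mu .
\tag{2.5}
$$

Hence the Lorenz condition is not invariant, while the pair $j_\mu=0$, $\Box s=0$ is. When (2.2) has a non-zero right hand side we may try $\Box s=\mathcal G$ with $\mathcal G$ bilinear. Invariance then asks for

$$
K_\mu\mathcal G=2j_\mu .
\tag{2.6}
$$

For a charged scalar $J_\mu\propto\bar\phi\,\partial_\mu\phi-\phi\,\partial_\mu\bar\phi$. Since $\Box\phi=0$ to lowest order, the only neutral candidate for $\mathcal G$ made from $\phi$ is $\partial\bar\phi\cdot\partial\phi$. Its variation is $\partial_\mu(\bar\phi\phi)$, so it fails.

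Extra fields can solve (2.6). For a Dirac spinor, a field $\chi$ of dimension $\frac52$ with $K_\mu\chi=\gamma_\mu\psi$ gives $K_\mu(\bar\psi\chi)=\bar\psi\gamma_\mu\psi$. However, $\chi$ is a new arbitrary function unless it obeys an invariant equation of its own, and this may require still more fields. We need to know whether such a process can stop.

## 3 Gauge Theories on the Projective Cone

Following ref. [5], let $\eta^2=\eta^\mu\eta_\mu-\eta^+\eta^-=0$ and $x^\mu=\eta^\mu/\eta^+$, with conformal generators $L_{AB}=\eta_A\partial_B-\eta_B\partial_A$. The potential $\mathcal A_A$, field strength $\mathcal F_{AB}$ and current $\mathcal J_A$ are homogeneous of degrees $-1,-2,-3$. They satisfy $\eta\cdot\mathcal A=\eta\cdot\mathcal J=0$ and $\mathcal F_{AB}\eta^B=\eta_A\mathcal Y$, and are defined up to

$$
\delta\mathcal A_A=\eta_A\mathcal P,\qquad
\delta\mathcal F_{AB}=2\eta_{[A}\mathcal B_{B]},\quad \delta\mathcal Y=\eta\cdot\mathcal B,\qquad
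\delta\mathcal J_A=\eta_A\mathcal K .
\tag{3.1}
$$

The field equation of ref. [5] extends directly to non-abelian fields, which were treated on the cone in another form in ref. [14]. Let $\mathcal F_{AB}$ be the curvature of $\nabla_A=\partial_A+\mathcal A_A$ and put $\hat L_{AB}=\eta_A\nabla_B-\eta_B\nabla_A$. Then the equation is

$$
\hat L^{[A}{}_{C}\,\mathcal F^{B]C}+\mathcal F^{AB}-\tfrac12\hat L^{AB}\mathcal Y=\eta^{[A}\mathcal J^{B]} .
\tag{3.2}
$$

It is invariant under (3.1), because $\hat L$ does not depend on $\mathcal P$ and, on the cone,

$$
\hat L^{[A}{}_C\big(\eta^{B]}\mathcal B^C\big)=\tfrac12\hat L^{AB}(\eta\cdot\mathcal B),\qquad
\hat L^{A}{}_C\big(\eta^{C}\mathcal B^B\big)=2\eta^A\mathcal B^B .
\tag{3.3}
$$

We may therefore choose $\mathcal A_A\,d\eta^A=A_\mu(x)\,dx^\mu$ for all $\eta$. Then $\mathcal F_{AB}\eta^B$ vanishes identically and the left side of (3.2) is $\eta^{[A}\nabla_C\mathcal F^{B]C}$. Since $\nabla^C\mathcal F_{BC}\,d\eta^B=(\eta^+)^{-2}\,\nabla_\nu F_{\mu\nu}\,dx^\mu$, equation (3.2) is equivalent to $\nabla_\nu F_{\mu\nu}=J_\mu$.

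We now ask whether this theory can be replaced by one with no gauge freedom. Consider finitely many commuting or anticommuting fields $\Phi(x)$ obeying local, translation invariant equations. The equations are power series in the fields and their derivatives, with finitely many derivatives at each order, and are solved by $\Phi=0$. No Lagrangian or positivity is assumed. We impose four conditions.

**(i) Conformal invariance.** The conformal algebra acts by local transformations, possibly non-linear, which preserve the equations, close on solutions and leave $\Phi=0$ fixed. Translations act as derivatives. Up to cubic terms, each $\Phi(0)$ lies in a finite dimensional representation of $M_{\mu\nu}$ and $D$.

We do not require $D$ to be diagonalisable. An operator has dimension $\Delta$ if a power of $D-\Delta$ annihilates it, and on such operators we write $D=\Delta+N$. The nilpotent part $N$ commutes with all the generators.

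**(ii) Absence of gauge freedom.** For generic complex $p$ the linearised equations have no non-zero solution proportional to $e^{p\cdot x}$. Residual transformations obeying a wave equation, as in the Lorenz gauge, are allowed.

**(iii) Regularity.** Every solution of the linearised equations, as a formal power series in $x$, can be corrected to a solution at second order in the fields.

**(iv) Field content.** There are local expressions $A_\mu,\phi,\psi,\bar\psi$ in $\Phi$, vanishing at $\Phi=0$ and of the usual spins and dimensions, which satisfy the equations of the gauge theory. At linear order every formal solution of the free equations for $f_{\mu\nu},\phi,\psi,\bar\psi$ is obtained. These expressions transform in the standard way up to a gauge transformation with parameter

$$
\sigma\Lambda+\partial_\mu\sigma\,\Lambda_\mu .
\tag{3.4}
$$

Here $\Lambda$ and $\Lambda_\mu$ are a local scalar and vector, of dimensions $0$ and $-1$, which vanish at $\Phi=0$.

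> **Theorem.** A finite system satisfying (i)–(iv) exists if and only if the gauge algebra is abelian and acts trivially on all the matter fields.

Any finite set of homogeneous tensors or spinors on the cone, obeying covariant local equations, satisfies (i) when reduced to Minkowski space.

Conditions (ii) and (iii) hold for every gauge fixing of Faddeev–Popov type. To see this, adjoin any number of pure gauge fields $\chi$. Impose one local condition for each $\chi$ and one for each gauge parameter, such that the linearised Faddeev–Popov matrix has a determinant which is not identically zero. For generic $p$ the linearised field equations leave only pure gauge waves, and the conditions remove these. This gives (ii).

For (iii), note that a square matrix of constant coefficient operators with non-zero determinant is surjective on formal power series, since its transpose is injective on polynomials. The second order field equations can be solved, the source in (2.2) being conserved, and the gauge conditions can then be met by adjusting $\chi$ and the gauge parameter. In the same way every free solution is reached, as (iv) requires.

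If the gauge field is abelian and decoupled, the condition $\Box s=0$ is of this type and is invariant by (2.5). This known example gives the "if" part of the theorem. The next two sections prove the converse.

## 4 Linearised Fields without Gauge Freedom

Let $\mathcal W$ be the space of operators linear in $\Phi$, modulo the linearised equations. Its linear functionals are the formal power series solutions. By (i) it is a representation of the conformal algebra; this way of describing linear conformal equations is standard [15].

By (ii) some maximal minor $q(p)$ of the matrix of the linearised equations is a non-zero polynomial. Cramer's rule gives

$$
q(\partial)\,\mathcal W=0 ,
\tag{4.1}
$$

and the same holds in every subrepresentation and quotient.

The operators of each dimension form a finite dimensional space, and the dimensions lie in finitely many sequences $\Delta_0+n$ with $n=0,1,\dots$. Thus $\mathcal W$ is a direct sum of generalised eigenspaces of the Casimir operators, which we call sectors.

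Denote by $(\Delta;\ell,\bar\ell)$ the irreducible representation with a primary of dimension $\Delta$ and Lorentz spin $(\ell,\bar\ell)$. By Harish-Chandra's theorem [16], two of these have the same Casimir eigenvalues exactly when their triples

$$
(2-\Delta,\ \ell+\bar\ell+1,\ \ell-\bar\ell)
\tag{4.2}
$$

agree up to a permutation and an even number of sign changes. The sectors we need can therefore have only the following irreducible constituents:

$$
\begin{aligned}
\text{vacuum:}\quad&(0;0,0),\ (1;\tfrac12,\tfrac12),\ (2;1,0),\ (2;0,1),\ (3;\tfrac12,\tfrac12),\ (4;0,0),\\
\text{scalar:}\quad&(1;0,0),\ (3;0,0),\\
\text{spinor:}\quad&(\tfrac32;\tfrac12,0),\ (\tfrac52;0,\tfrac12),
\end{aligned}
\tag{4.3}
$$

together with the conjugate spinor sector. Each sector has a finite composition series, since every non-zero subquotient contains an operator with one of the listed dimensions.

Equation (4.1) excludes all the entries with $\Delta>2$. In a free theory these are generated by $\bar\phi\,\partial_\mu\phi-\phi\,\partial_\mu\bar\phi$, $\phi^4$, $\phi^3$ and $\phi\bar\psi$, whose representations are unitary and so irreducible. No non-zero polynomial in $\partial$ annihilates them, because sums of two or more null momenta fill an open set.

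The content of the remaining entries is simple.

- The representation $(0;0,0)$ is trivial.
- The free field $(1+\ell;\ell,0)$ has just the spin $(\ell+\frac n2,\frac n2)$ at dimension $1+\ell+n$, and similarly for its conjugate.
- If $\vartheta$ is a primary scalar with $D\vartheta=0$, then $\partial_\mu\vartheta$ and $\Box^2\vartheta$ are primary by (2.3) and (2.4). Hence $(1;\frac12,\frac12)$ is a quotient of the representation generated by $\partial_\mu\vartheta$ with $\Box^2\vartheta=0$. It is spanned by the symmetric traceless derivatives of $\vartheta$ and of $\Box\vartheta$.

The vacuum sector of $\mathcal W$, and each of its quotients, therefore has two properties.

**(a)** There is no scalar and no antisymmetric tensor of dimension 4.

**(b)** The operators of dimension 1 are vectors. Those of dimension 2 are scalars, symmetric traceless tensors or antisymmetric tensors. Every dimension 2 scalar, dimension 2 symmetric traceless tensor and dimension 3 vector has the form $s[u]$, $t[u]$ and $\partial_\mu s[u]$ respectively, for some vector $u$ of dimension 1.

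These statements hold in each constituent. They pass to the whole sector by induction along a composition series, because selecting a given dimension and Lorentz spin preserves exact sequences.

We shall use two quotients of $\mathcal W$. The first, $\mathcal M$, is the sum of the scalar and spinor sectors. Each of these sectors is generated by its operators of lowest dimension, since this is true of its constituents. Such operators $\varphi$ or $\zeta$ are primary. They obey $\Box\varphi=0$ or $\gamma\cdot\partial\zeta=0$, since the sector has no operator of the corresponding spin and dimension. Now

$$
K_\mu K_\mu\Box\varphi=8N(1+N)\varphi,\qquad K_\mu\,\gamma\cdot\partial\zeta=\gamma_\mu N\zeta ,
\tag{4.4}
$$

so $N=0$. Thus $\mathcal M$ is a direct sum of free field representations. It therefore has a positive Hermitian form for which $K_\mu$ is the adjoint of $\partial_\mu$ [17], although no positivity was assumed for $\Phi$.

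The second quotient, $\mathcal V$, is the commuting part of the vacuum sector divided by the subrepresentation generated by its operators of dimension 0. That subrepresentation is spanned by scalars and their derivatives, so no antisymmetric tensor of dimension 2 is lost. In $\mathcal V$ every vector $u$ of dimension 1 is primary. We show in the appendix that $Nu=0$, and that a self-dual or anti-self-dual tensor $h^\pm$ of dimension 2 satisfies

$$
K_\mu h^\pm_{\nu\rho}=\tfrac13\big(\delta_{\mu\nu}w_\rho-\delta_{\mu\rho}w_\nu\pm\epsilon_{\nu\rho\mu\lambda}w_\lambda\big),\qquad f^\mp[w]=0 ,
\tag{4.5}
$$

for some vector $w$ of dimension 1. Using $Nu=0$ in (2.3) also gives

$$
\begin{aligned}
K_\mu s&=-2u_\mu,\\
K_\mu t_{\nu\rho}&=\delta_{\mu\nu}u_\rho+\delta_{\mu\rho}u_\nu-\tfrac12\delta_{\nu\rho}u_\mu,\\
K_\mu\partial_\nu s&=-2t_{\mu\nu}+f_{\mu\nu}+\tfrac32\delta_{\mu\nu}s .
\end{aligned}
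\tag{4.6}
$$

In particular the maps $u\mapsto s[u]$ and $u\mapsto t[u]$ are injective.

Finally we locate the physical fields. The linear parts of $f^{a\pm},\phi,\psi,\bar\psi$ are unaffected by (3.4), so they are primaries with their canonical dimensions. By (iv) they generate independent free field representations. Consequently:

- The matter fields embed in $\mathcal M$, while $A_\mu$ maps to zero there because $\mathcal M$ has no vector of dimension 1.
- The matter fields map to zero in $\mathcal V$, while the $f^{a\pm}$ remain linearly independent there.

## 5 The Obstruction at Second Order

Let $\mathcal E$ be the space of operators vanishing at $\Phi=0$, modulo cubic terms and the field equations. The bilinear operators form a subrepresentation, with quotient $\mathcal W$. This subrepresentation is the whole graded symmetric square $S^2\mathcal W$. Indeed, by (iii) a bilinear which is zero in $\mathcal E$ vanishes on every linearised solution, with Grassmann values for anticommuting fields, and so is zero in $S^2\mathcal W$.

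Let $\overline{\mathcal W}$ be either $\mathcal M$ or $\mathcal V$. Dividing $\mathcal E$ by the kernel of $S^2\mathcal W\to S^2\overline{\mathcal W}$ gives an exact sequence of representations

$$
0\to\mathcal U\to\overline{\mathcal E}\to\mathcal W\to0,\qquad \mathcal U=S^2\overline{\mathcal W}.
\tag{5.1}
$$

In other words, we keep all linear terms but evaluate each factor of a product in $\overline{\mathcal W}$. Every operator in $\mathcal U$ has dimension at least 2. The space $\overline{\mathcal E}$ decomposes into sectors just as $\mathcal W$ does.

We first show that (2.6) must have a solution in $\mathcal U$, whatever the form of the gauge conditions. The commutators $[A_\mu,\Lambda]$ and $[A_\mu,\Lambda_\nu]$ have dimension below 2 and so vanish in $\overline{\mathcal E}$. Thus (3.4) gives

$$
NA_\mu=\partial_\mu\Lambda,\qquad K_\mu A_\nu=\delta_{\mu\nu}\Lambda+\partial_\nu\Lambda_\mu .
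\tag{5.2}
$$

By (2.3), $K_\mu\partial_\nu A_\rho$ is then symmetric in $\nu,\rho$. Hence $f[A]$ is primary, with $Nf[A]=0$, and lies in the vacuum sector.

Let $A'$ and $\beta$ be the projections of $A$ and $\Lambda$ on the vacuum sector. The projection commutes with all generators. It annihilates $\Lambda_\mu$, since that sector has no negative dimensions. Therefore

$$
f[A']=f[A],\qquad NA'_\mu=\partial_\mu\beta,\qquad K_\mu A'_\nu=\delta_{\mu\nu}\beta,\qquad K_\mu\beta=0 .
\tag{5.3}
$$

Define $\mathcal G=\Box s[A']$. Its image in $\mathcal W$ is zero by (a), so $\mathcal G\in\mathcal U$. From the appendix,

$$
K_\mu\mathcal G=2j_\mu+4\partial_\mu\Box\beta,\qquad
K_\nu K_\mu\,\partial_\mu\Box\beta=12(N^2-1)\,\partial_\nu\beta .
\tag{5.4}
$$

By (2.2) $j_\mu\in\mathcal U$, so the first equation puts $\partial_\mu\Box\beta$ in $\mathcal U$. Since $N$ is nilpotent, the second then puts $\partial_\nu\beta$ in $\mathcal U$. This operator has dimension 1 and must vanish. For each gauge index we conclude that

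$$
K_\mu\mathcal G^a=2j^a_\mu,\qquad \mathcal G^a\in S^2\overline{\mathcal W}.
\tag{5.5}
$$

Take first $\overline{\mathcal W}=\mathcal M$. Then (2.2) reduces to $j^a_\mu=J^a_\mu$, the bilinear current of the free matter fields. Using the positive form on $S^2\mathcal M$ and current conservation,

$$
2\sum_\mu\langle J^a_\mu,J^a_\mu\rangle=\sum_\mu\langle J^a_\mu,K_\mu\mathcal G^a\rangle
=\langle\partial\cdot J^a,\mathcal G^a\rangle=0 .
\tag{5.6}
$$

The matter fields embed in $\mathcal M$, so their free currents vanish. All matter is therefore neutral.

Now take $\overline{\mathcal W}=\mathcal V$, where there is no positive form. Choose a basis $u^i$ for the vectors of dimension 1, and write $s^i,t^i,f^i$ for the expressions (2.1). Choose also bases $h^{r\pm}$ for the self-dual and anti-self-dual tensors of dimension 2, with vectors $w^{r\pm}$ as in (4.5). For a fixed gauge index $a$ define an antisymmetric matrix $\omega$ by

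$$
C^{abc}A^b\otimes A^c=\omega_{ij}\,u^i\otimes u^j .
\tag{5.7}
$$

Then (2.2) becomes

$$
2j^a_\mu=\omega_{ij}\,u^i_\nu\big(2t^j_{\mu\nu}-3f^j_{\mu\nu}-\tfrac32\delta_{\mu\nu}s^j\big).
\tag{5.8}
$$

A bilinear scalar of dimension 4 pairs either a vector of dimension 1 with one of dimension 3, or two operators of dimension 2 with the same spin. By (b) the most general possibility is

$$
\mathcal G^a=Z_{ij}\,u^i_\nu\partial_\nu s^j+\tfrac12S_{ij}\,s^is^j+\tfrac12T_{ij}\,t^i_{\nu\rho}t^j_{\nu\rho}
+\tfrac12\sum_\pm Y^\pm_{rs}\,h^{r\pm}_{\nu\rho}h^{s\pm}_{\nu\rho},
\tag{5.9}
$$

with $S,T,Y^\pm$ symmetric. From (4.5) and (4.6),

$$
\begin{aligned}
K_\mu\mathcal G^a={}&u^i_\nu\Big(2(T-Z)_{ij}\,t^j_{\mu\nu}+Z_{ij}\,f^j_{\mu\nu}+\big(\tfrac32Z-2S\big)_{ij}\,\delta_{\mu\nu}s^j\Big)\\
&+\tfrac43\sum_\pm Y^\pm_{rs}\,w^{r\pm}_\nu h^{s\pm}_{\mu\nu}.
\end{aligned}
\tag{5.10}
$$

Both (5.8) and (5.10) lie in the tensor product of the operators of dimensions 1 and 2, so we may compare them according to the spin of the second factor. The $t^j$ are independent, and their coefficients give $Z=T-\omega$. The antisymmetric tensors then give, for each sign,

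$$
(T+2\omega)_{ij}\;u^i\otimes f^{j\pm}+\tfrac43\,Y^\pm_{rs}\;w^{r\pm}\otimes h^{s\pm}=0 .
\tag{5.11}
$$

Apply the linear map $u\mapsto f^\mp[u]$ to the first factor. By (4.5) this removes $Y^\pm$ and leaves

$$
(T+2\omega)_{ij}\,f^{i-}\otimes f^{j+}=0,\qquad (T+2\omega)_{ij}\,f^{i+}\otimes f^{j-}=0 .
\tag{5.12}
$$

Exchange the factors in the second equation and subtract it from the first. Since $T$ is symmetric and $\omega$ antisymmetric, we obtain

$$
0=\omega_{ij}\,f^{i-}\otimes f^{j+}=C^{abc}\,f^-[A^b]\otimes f^+[A^c] .
\tag{5.13}
$$

The $f^\pm[A^b]$ are linearly independent in $\mathcal V$, so $C^{abc}=0$. This completes the proof of the theorem.

## 6 Gauge Fixing on a Pair of Cones

We now show that the theorem fails if infinitely many fields are allowed. Let $\xi$ lie on a second copy of the cone, with Minkowski coordinate $y$, and consider

$$
\xi^A\big(L_{AB}\mathcal A^B-3\mathcal A_A\big)=0 .
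\tag{6.1}
$$

This respects (3.1), since $L_{AB}(\eta^B\mathcal P)=3\eta_A\mathcal P$. When $\xi$ is the point at infinity, the representative used after (3.3) reduces it to $\partial\cdot A=0$. By covariance it is in general the Lorenz condition for the flat metric $dx^2/(x-y)^4$,

$$
\frac{\partial}{\partial x^\mu}\,\frac{A_\mu}{(x-y)^4}=0 .
\tag{6.2}
$$

A fixed $\xi$ would break the symmetry. Instead we let all fields depend on both points, with the gauge field a connection on the product of the two projective cones. For each $\xi$ we impose (3.2), the matter equations and (6.1). We also set to zero all curvature components with at least one $y$ index, and the covariant $y$ derivatives of the matter fields. These equations are invariant under simultaneous conformal transformations of $\eta$ and $\xi$, which act linearly on the fields.

To obtain fields on Minkowski space we expand in formal power series in

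$$
k_\mu=\frac{(x-y)_\mu}{(x-y)^2},\qquad \delta_vk_\mu=-\partial_\mu v_\nu\,k_\nu+\tfrac12\partial_\mu\sigma .
\tag{6.3}
$$

The $x$ derivative at fixed $y$ becomes

$$
\hat\partial_\mu=\partial_\mu+(k^2\delta_{\mu\nu}-2k_\mu k_\nu)\frac{\partial}{\partial k_\nu},
\tag{6.4}
$$

and (6.2) reads $(\hat\partial_\mu-4k_\mu)A_\mu=0$. We take the components of the connection along $\hat\partial_\mu$ and $\partial/\partial k_\nu$. At each order in $k$ the equations are local and translation invariant, and both they and the conformal variations involve only finitely many Taylor coefficients. The coefficients have definite dimensions and finite spins, so (i) holds.

The conditions in the $y$ directions say that the configuration is the gauge transform of a $k$ independent solution $A_\mu(x),\phi(x),\psi(x)$ by $\exp\sum_{n\ge1}\lambda_n(x,k)$, where $\lambda_n$ has degree $n$ in $k$. The gauge condition is then triangular:

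$$
\partial\cdot A=0,\qquad \partial\cdot\nabla\lambda_1=4k\cdot A,\qquad
\partial\cdot\nabla\lambda_n=R_n(A,\lambda_1,\dots,\lambda_{n-1}),
\tag{6.5}
$$

with $R_n$ local and zero when its arguments vanish.

For a linearised wave with $p^2\ne0$, the field equations and (6.5) force $A$, the matter fields and then each $\lambda_n$ to vanish. This is (ii). Since $\Box$ is surjective on formal power series, (6.5) can be solved successively in $n$ at each order in the fields. This gives (iii) and shows that every free solution occurs.

Lastly, the shift of $k$ in (6.3) acts on the fields at $k=0$ as the gauge transformation (3.4), with

$$
\Lambda=0,\qquad \Lambda_\mu=\tfrac12\,\frac{\partial\lambda_1}{\partial k_\mu},\qquad \partial\cdot\nabla\Lambda_\mu=2A_\mu .
\tag{6.6}
$$

As a check, this is just what is needed to cancel the variation $K_\mu s=-2A_\mu$ in (2.5).

Thus (i)–(iv) can be satisfied for every gauge theory of section 2 with countably many fields. Eliminating $\Lambda_\mu$ by (6.6) gives the non-local compensating transformation of Fradkin and Palchik [13], of which this construction is a local and linear realisation.

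## 7 Discussion

The gauge freedom kept in ref. [5] is forced on any finite, regular, local formulation with an invariant vacuum as soon as there are charged fields. The obstruction is closely tied to the last of the invariances (3.1). On the section $\eta^+=1$ we may write $\mathcal J^A=J_\mu\partial_\mu\eta^A+\mathcal K\eta^A$. A special conformal transformation shifts $\mathcal K$ by a non-zero multiple of $J_\mu$, so choosing $\mathcal K$ covariantly means solving an equation of the form (2.6). Such a choice is needed to put a source in Dirac's wave equation, and (5.6) shows that it cannot be made. Equation (3.2) does not involve $\mathcal K$.

The theorem also applies to local BRST actions of Faddeev–Popov type. A conformal symmetry commuting with ghost number and with the BRST operator preserves the solutions on which ghosts and multipliers vanish. These obey the field equations and the gauge conditions, which satisfy (ii) and (iii) by section 3. Hence no such action with finitely many fields has a conformal symmetry acting as in (i) and (iv). This includes massless spinor and scalar electrodynamics, pure Yang–Mills theory and $\mathcal N=4$ supersymmetric Yang–Mills theory. The obstruction is classical and is independent of the $\beta$ function. By restriction to flat space, these theories also have no analogue of Faddeev–Popov type of the Eastwood–Singer gauge on conformal four-manifolds. The conformal covariance of gauge invariant quantities is unaffected.

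We have not examined every scheme of refs. [9,10,11] in detail, but any which includes dynamical charges must give up one of our hypotheses. Some ways of doing so are well known. A dimensionless scalar with an inhomogeneous transformation law, as in ref. [9], gives up the invariance of $\Phi=0$. The invariant condition $\partial_\mu(A^2A_\mu)=0$ [18] has no linear term and fails (ii), as does the spinor $\chi$ of section 2 if it is left unconstrained. The transformations of ref. [13] give up locality. The equations of section 6 keep all of (i)–(iv) at the cost of an infinite set of fields, and the theorem shows that this cost cannot be avoided. Whether they are useful for quantisation is not addressed here.

## Appendix

We derive (5.4) and the properties of $\mathcal V$ used in section 4. Let $u$ be a vector of dimension 1 with $K_\mu u_\nu=\delta_{\mu\nu}\beta$, where $\beta$ is a primary scalar of dimension 0. From (2.3) and (2.4), using $\Box u_\mu=\partial_\mu s-j_\mu$,

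$$
\begin{aligned}
K_\mu s&=\partial_\mu\beta+(N-2)u_\mu,\\
K_\mu\Box s&=\partial_\mu\Box\beta+(2-N)j_\mu+3N\partial_\mu s .
\end{aligned}
\tag{A.1}
$$

If $Nu_\mu=\partial_\mu\beta$ then $Nj_\mu=0$ and $Ns=\Box\beta$, which gives the first equation in (5.4). The second follows from

$$
K_\mu\Box\beta=2(N-1)\partial_\mu\beta,\qquad K_\mu\partial_\mu\Box\beta=6(N+1)\Box\beta .
\tag{A.2}
$$

From now on we work in $\mathcal V$, where $\beta=0$ and, by (a), $\Box s=0$. We have

$$
K_\mu\partial_\mu s=(5N+6)s,\qquad K_\mu\Box u_\mu=(2N+6)s,\qquad K_\mu j_\mu=3Ns ,
\tag{A.3}
$$

and hence

$$
0=K_\mu K_\mu\Box s=12N(N+2)s .
\tag{A.4}
$$

As $N$ is nilpotent, $Ns=0$. Applying $K_\mu$ gives $N(N-2)u=0$, so $Nu=0$. Then (A.1) gives $j_\mu=0$. Every vector of dimension 1 in $\mathcal V$ therefore satisfies

$$
Nu_\mu=0,\qquad \Box u_\mu=\partial_\mu s[u],
\tag{A.5}
$$

and (4.6) holds.

Next let $h$ have dimension 2, with $\frac12\epsilon_{\mu\nu\rho\lambda}h_{\rho\lambda}=\pm h_{\mu\nu}$, and set

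$$
w_\rho=K_\nu h_{\nu\rho},\qquad z_\rho=\partial_\nu h_{\nu\rho}.
\tag{A.6}
$$

Only vectors occur at dimension 1, so Lorentz covariance and duality fix $K_\mu h_{\nu\rho}$ to be the first expression in (4.5).

By (a), $\Box h=0$. Since $M_{\nu\lambda}h_{\nu\rho}=2h_{\lambda\rho}$, equation (2.4) gives

$$
0=K_\nu\Box h_{\nu\rho}=\Box w_\rho+(6+2N)z_\rho .
\tag{A.7}
$$

With (A.5) this implies $z_\rho=-\frac16\partial_\rho s[w]$, and then by (4.6)

$$
K_\mu z_\rho=\tfrac13\big(\partial_\rho w_\mu-\delta_{\mu\rho}s[w]\big).
\tag{A.8}
$$

On the other hand, applying (2.3) directly to the definition of $z$,

$$
\begin{aligned}
K_\mu z_\rho&=\partial_\nu K_\mu h_{\nu\rho}+Nh_{\mu\rho}\\
&=\tfrac13\big(\partial_\mu w_\rho-\delta_{\mu\rho}s[w]\mp\epsilon_{\mu\rho\nu\lambda}\partial_\nu w_\lambda\big)+Nh_{\mu\rho}.
\end{aligned}
\tag{A.9}
$$

Comparing the two results,

$$
Nh_{\mu\rho}=-\tfrac23\,f^\mp_{\mu\rho}[w].
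\tag{A.10}
$$

The two sides have opposite duality, so both vanish. This proves the second statement in (4.5).

## References

1. E. Cunningham, Proc. London Math. Soc. 8 (1910) 77; H. Bateman, ibid. 223.
2. P.A.M. Dirac, Ann. Math. 37 (1936) 429.
3. G. Mack and A. Salam, Ann. Phys. 53 (1969) 174; D.H. Mayer, J. Math. Phys. 16 (1975) 884.
4. B. Binegar, C. Fronsdal and W. Heidenreich, J. Math. Phys. 24 (1983) 2828.
5. C. Codirla and H. Osborn, Ann. Phys. 260 (1997) 91, hep-th/9701064.
6. M. Eastwood and M. Singer, Phys. Lett. A107 (1985) 73.
7. T. Branson and A.R. Gover, "Electromagnetism, metric deformations, ellipticity and gauge operators on conformal 4-manifolds", hep-th/0111003.
8. S. Faci, E. Huguet, J. Queva and J. Renaud, "Conformally covariant quantization of Maxwell field in de Sitter space", arXiv:0910.1279.
9. G.M. Sotkov and D.T. Stoyanov, J. Phys. A13 (1980) 2807, A16 (1983) 2817; V.B. Petkova, G.M. Sotkov and I.T. Todorov, Comm. Math. Phys. 97 (1985) 227.
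10. F. Bayen, M. Flato, C. Fronsdal and A. Haidari, Phys. Rev. D32 (1985) 2673.
11. R.P. Zaikov, Theor. Math. Phys. 65 (1985) 1016, 67 (1986) 368; S. Ichinose, Nucl. Phys. B272 (1986) 727.
12. V.M. Braun, G.P. Korchemsky and D. Müller, "The uses of conformal symmetry in QCD", hep-ph/0306057; Y. Nakayama, "Interacting scale but non-conformal field theories", arXiv:1611.10040.
13. E.S. Fradkin and M.Ya. Palchik, Phys. Lett. B147 (1984) 86; see also S.M. Kuzenko and I.N. McArthur, hep-th/0203236 and hep-th/0206234.
14. R. Marnelius and B. Nilsson, Phys. Rev. D22 (1980) 830.
15. M.G. Eastwood and J.W. Rice, Comm. Math. Phys. 109 (1987) 207; O.V. Shaynkman, I.Yu. Tipunin and M.A. Vasiliev, hep-th/0401086.
16. J.E. Humphreys, *Representations of Semisimple Lie Algebras in the BGG Category $\mathcal O$*, AMS (Providence) 2008, chapter 1.
17. G. Mack, Comm. Math. Phys. 55 (1977) 1.
18. M. Flato, J. Simon and D. Sternheimer, Ann. Phys. 61 (1970) 78.
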